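\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\noin}{\noindent}
\newcommand{\R}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Iso}{{\rm Iso}\,}
\newcommand{\fin}{\quad$\bigcirc$\bigskip}

\begin{document}

\title{On compact and weakly compact perturbations of the identity in convex-transitive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noin Skorik and Zaidenberg proved that an almost transitive Banach space with an isometric reflexion is a Hilbert space. We weaken both assumptions and make the result quantitative. Let $E$ be a convex-transitive Banach space. An inequality $\|1_E+K\|\ge 1+c\|K\|$ with a constant $c>0$ holds

\noin a) for all compact operators $K$ iff $E$ is not a Hilbert space;

\noin b) for all weakly compact operators $K$ iff $E$ is not reflexive.

Part (a) extends a recent theorem of Tcaciuc and Wu on asymptotically transitive spaces. Part (b) appears to be new even for transitive spaces.
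\end{abstract}

\section*{INTRODUCTION}

Let $E$ be an infinite dimensional real Banach space with unit sphere $S=S(E)$, unit ball $B(E)$ and isometry group $\Iso E$. The space is {\it transitive} if $S$ is an orbit of $\Iso E$, {\it almost transitive} if the orbits in $S$ are dense, and {\it convex-transitive} if every orbit in $S$ has $B(E)$ as its closed convex hull.

We need slightly less. Call a sequence $(g_j)$ of automorphisms of $E$ {\it asymptotically isometric} if $\|g_j\|\to1$ and $\|g_j^{-1}\|\to1$, and consider the condition

\smallskip
\noin (T) {\sl for any $x\in E$ and $f\in E^*$ there is an asymptotically isometric sequence $(g_j)$ with $f(g_jx)\to\|f\|\,\|x\|$.}
\smallskip

\noin It holds in every convex-transitive space. It also holds in the {\it asymptotically transitive} spaces of Talponen [17], where any unit vector is sent to any other one by automorphisms of arbitrarily small distortion. The space $L_\infty$ belongs to the first class and not to the second [17].

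In a Hilbert space, all unit vectors of the hyperplane $e^\perp$ lie at distance $1$ from the line $\R e$. Our first result shows that in any other space with (T) this fails by a fixed margin, however large a finite codimension is allowed.

\bigskip
\noin {\bf Theorem 1.} {\sl Let $E$ satisfy {\rm (T)}; for instance, let $E$ be convex-transitive.

\smallskip
\noin a) If $E$ is not a Hilbert space, then there is $\gamma>0$ such that, for any $e\in S$, every closed subspace of finite codimension contains a unit vector $y$ with $\dist(y,\R e)\le1-\gamma$.

\smallskip
\noin b) If $E$ is not reflexive, then there is $\gamma>0$ such that, for any $e\in S$ and any bounded operator $Q$ from $E$ to an Asplund space,
$$\inf\{\|Qy\|\ |\ y\in S,\ \dist(y,\R e)\le1-\gamma\}=0 .$$}

Recall that reflexive spaces and spaces with a separable dual are Asplund spaces.

The subject goes back to the Banach--Mazur rotation problem [1, p.~242], which asks whether a separable transitive space must be a Hilbert space; see the survey [8]. Skorik and Zaidenberg [16, Theorem 2.a] proved that an almost transitive space is a Hilbert space as soon as it admits an isometric reflexion $1_E-2e^*\otimes e$. The next theorem allows one to replace the reflexion by any contraction $1_E+K$ with $K\ne0$ compact, and almost transitivity by convex transitivity.

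\bigskip
\noin {\bf Theorem 2.} {\sl Let $E$ satisfy {\rm (T)}, and consider the inequality
$$\|1_E+K\|\ge1+c\,\|K\| .\eqno(*)$$

\noin a) $E$ is not a Hilbert space iff there is $c>0$ such that $(*)$ holds for all compact operators $K$ in $E$.

\smallskip
\noin b) $E$ is not reflexive iff there is $c>0$ such that $(*)$ holds for all weakly compact operators $K$ in $E$. In this case $c$ can be chosen to work for all operators which factor through an Asplund space.}

\bigskip
\noin {\bf Corollary.} {\sl A space $E$ satisfying {\rm (T)} is a Hilbert space in each of the following cases:

\noin i) some isometry $g\ne1_E$ in $\Iso E$ differs from $1_E$ by a strictly singular operator;

\noin ii) for every $\eps>0$, some closed subspace $Z\subset E$ of finite codimension admits a projection of norm at most $1+\eps$ onto a proper subspace of finite codimension in $Z$;

\noin iii) $E$ does not contain $\ell_1$, and the non-strict Opial condition holds at one vector $e\in S$, i.e. $\liminf\|y_n\|\le\liminf\|y_n+e\|$ for every weakly null sequence $(y_n)$.}

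\bigskip
No separability is assumed. Complex spaces are covered by regarding them as real ones.

The theorem of [16] has been developed along two lines. In the first, the reflexion is replaced by something weaker. Randrianantoanina [15] replaced it by a contractive projection onto a hyperplane, and Talponen [17] by almost contractive ones. The strongest results are in the recent preprint of Wu [19], which contains Theorems 1.a and 2.a for asymptotically transitive spaces. As is reported there, $(*)$ was obtained independently, in the same setting, by Tcaciuc. Wu also estimates the growth of codimensions in finite dimensional sections and treats Lipschitz perturbations; we do not extend these refinements. For $L_p$, lower bounds for $\|1+K\|$ go back to Benyamini and Lin [4].

In the second line, almost transitivity is replaced by convex transitivity. Becerra Guerrero and Rodr\'{\i}guez Palacios [3] did this for reflexions when the strong identity component $G_0$ of $\Iso E$ is non-trivial. According to [19, \S1], the case of an isometry fixing a subspace of finite codimension pointwise has since been settled. The question for contractive projections onto hyperplanes was raised in [15] and answered under additional assumptions in [18].

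The argument of [19] uses transitivity twice: to spread a bound on the codimension from one vector to the whole sphere, and to pass to a transitive ultrapower. Neither step is available for convex-transitive spaces. Moreover, weak compactness of an operator is lost in ultrapowers. The main new point of this paper is a direct argument in the dual space, given in section 1, which settles all spaces that are not uniformly non-square. The remaining case reduces to the theorem of Tcaciuc and Wu. To keep the paper self-contained, we give a short proof of it by a different method in section 2. Theorems 1 and 2 are deduced in section 3, and section 4 contains examples and a problem.

\section{Approximate reflexion pairs}

A space is {\it uniformly non-square} if $\sup_{x,y\in S}\min(\|x+y\|,\|x-y\|)<2$. By a theorem of James [12], such a space is reflexive. We say that $f\in B(E^*)$ {\it norms} $x$ if $f(x)=\|x\|$. This section is devoted to the proof of

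\bigskip
\noin {\bf 1.1. Proposition.} {\sl If $E$ satisfies {\rm (T)} and is not uniformly non-square, then the conclusion of Theorem 1.b holds.}

\bigskip
\noin {\bf 1.2. Definition.} For $v\in S$ and $\delta>0$ put
$$\Sigma(v,\delta)=\{f\in E^*\ |\ \|f\|\le1+\delta,\ f(v)\ge1-\delta\}.$$
Let $\eps,\delta>0$. We call $(v,\phi)\in S\times E^*$ an {\it $(\eps,\delta)$-pair} if $\phi(v)>3/4$ and there exist $\eps'<\eps$ and $\delta'>\delta$ such that
$$\|f-\phi\|\le1+\eps'\quad\mbox{for all }f\in\Sigma(v,\delta').$$

\noin {\bf 1.3.} {\sl Remarks.} a) The model is an isometric reflexion $1_E-2e^*\otimes e$ with $e\in S$. Here $\|f-f(e)e^*\|\le\|f\|$, so $(e,e^*)$ is a $(3\delta,\delta)$-pair for every $\delta$.

\noin b) An $(\eps,\delta)$-pair remains one if $\eps$ is increased or $\delta$ is decreased. It satisfies $\|\phi\|\le2+\eps$.

\noin c) For an automorphism $g$ put $g(v,\phi)=(gv/\|gv\|,\ \phi\circ g^{-1})$. If $(v,\phi)$ is an $(\eps,\delta)$-pair and $(g_j)$ is asymptotically isometric, then $g_j(v,\phi)$ is an $(\eps,\delta)$-pair for large $j$. Indeed, fix $\delta<\delta''<\delta'$ and $\eps'<\eps''<\eps$. For large $j$ we have $\phi(v)/\|g_jv\|>3/4$, and $f\in\Sigma(g_jv/\|g_jv\|,\delta'')$ implies $f\circ g_j\in\Sigma(v,\delta')$, whence $\|f-\phi\circ g_j^{-1}\|\le(1+\eps')\|g_j^{-1}\|\le1+\eps''$.

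\bigskip
The first lemma produces such pairs. We use the following property of an Asplund space $F$ [14]: every non-empty bounded subset of $F^*$ has non-empty relatively weak$^*$ open subsets of arbitrarily small diameter. Applying it to a minimal compact set is a standard device in the theory of generic differentiability.

\bigskip
\noin {\bf 1.4. Lemma.} {\sl Let $0<\eta\le1/20$ and $e\in S$. Let $Q:E\to F$ be a bounded operator to an Asplund space such that
\begin{equation}\label{dom}
\|y\|\le(1+\eta)\,\dist(y,\R e)+\|Qy\|\quad\mbox{for all }y\in E .
\end{equation}
Then there is a $(4\eta,\delta)$-pair for some $\delta>0$.}

\bigskip
\noin {\sl Proof.} Consider the weak$^*$ compact set
$$R=\{(f,h)\in B(E^*)\times B(F^*)\ |\ \|f-Q^*h\|\le1+\eta,\ (f-Q^*h)(e)=0\}.$$
By the Hahn--Banach theorem, a functional dominated by a sum of two seminorms is a sum of functionals dominated by each of them. So (\ref{dom}) shows that every $f\in B(E^*)$ is the first entry of an element of $R$.

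For $C\subset B(F^*)$ let $M(C)$ be the set of those $z\in E$ which are normed by some $f$ with $(f,h)\in R$, $h\in C$. It is a cone, and it is closed if $C$ is weak$^*$ closed. Let $U$ be the open ball with centre $e$ and radius $\eta$. The family of weak$^*$ closed sets $C$ with $U\subset M(C)$ contains $B(F^*)$. By the compactness of $R$, it is stable under intersections of chains. Let $C$ be a minimal member.

Choose a non-empty relatively weak$^*$ open set $W\subset C$ with ${\rm diam}\,Q^*W\le\eta$, and fix $\phi\in Q^*W$. By minimality, $U\setminus M(C\setminus W)$ is a non-empty open subset of $M(W)$. Normalizing one of its points, we obtain $v\in S$ and $\rho>0$ such that $\|v-e\|<2\eta$ and $v+z\in M(W)$ for $\|z\|\le\rho$. Thus each such $v+z$ is normed by a functional $f_z$ with
$$\|f_z-\phi\|\le1+2\eta,\qquad|(f_z-\phi)(e)|\le\eta .$$
For $z=0$ this gives $1-\phi(v)\le\eta+2\eta(1+2\eta)<1/4$. For $\|z\|=\rho$ it gives
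$$\|v+z\|=f_z(v)+f_z(z)\le1+\phi(z)+(1+2\eta)\rho .$$
Hence, for $f\in\Sigma(v,\delta')$ and $\|z\|=\rho$,
$$f(z)\le(1+\delta')\|v+z\|-1+\delta'\le\phi(z)+(1+2\eta)\rho+\delta'(2+\rho).$$
Therefore $\|f-\phi\|\le1+3\eta$ if $\delta'$ is small enough. \fin

The functionals of several pairs can be subtracted one after another.

\bigskip
\noin {\bf 1.5. Lemma.} {\sl Let $(v_i,\phi_i)$ be $(\eps_i,\delta_i)$-pairs, $i=1,\dots,n$, where $\eps_1\le1$ and $\eps_{i+1}\le\delta_i$. Suppose that some $f\in B(E^*)$ satisfies
\begin{equation}\label{chain}
f(v_i)-\sum_{i<j\le n}\phi_j(v_i)>1-\delta_i,\qquad i=1,\dots,n .
\end{equation}
Then $\|\phi_1+\dots+\phi_n\|\le3$.}

\bigskip
\noin {\sl Proof.} Put $f_i=f-\sum_{j>i}\phi_j$. Then $f_n\in\Sigma(v_n,\delta_n)$. If $f_i\in\Sigma(v_i,\delta_i)$, then $\|f_{i-1}\|\le1+\eps_i$. For $i>1$, this and (\ref{chain}) yield $f_{i-1}\in\Sigma(v_{i-1},\delta_{i-1})$. By downward induction, $\|f_0\|\le2$. \fin

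We will apply this lemma twice: first to find pairs whose functionals are small on given vectors, and then to reach a contradiction. In Lemmas 1.6--1.8 we assume that {\it $E$ satisfies {\rm (T)}, is not uniformly non-square, and has, for every $\eps>0$, an $(\eps,\delta)$-pair with some $\delta>0$.}

\bigskip
\noin {\bf 1.6. Lemma.} {\sl For any $a\in E$ and $b\in S$ there is an asymptotically isometric sequence $(g_j)$ with $\|a\pm g_jb\|\to\|a\|+1$.}

\bigskip
\noin {\sl Proof.} Take $x_j,y_j\in S$ with $\|x_j\pm y_j\|\to2$, and let $f_j^\pm$ norm $x_j\pm y_j$. Evaluating at $x_j$ and $y_j$, we see that $\|f_j^+\pm f_j^-\|\to2$. Applying (T) for each $j$, we find asymptotically isometric sequences $(h_j)$, $(k_j)$ with
$$(f_j^++f_j^-)(h_ja)\to2\|a\|,\qquad(f_j^+-f_j^-)(k_jb)\to2 .$$
Then $f_j^\pm(h_ja\pm k_jb)\to\|a\|+1$, and we put $g_j=h_j^{-1}k_j$. \fin

\noin {\bf 1.7. Lemma.} {\sl For any $0<\eps\le1$ and $N\ge2$ there is $\delta>0$ with the following property. For every $\tau>0$ there exist $(\eps,\delta)$-pairs $(w_k,\psi_k)$, $k=1,\dots,N$, such that
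$$\|w_1+\dots+w_N\|>N-\tau\quad\mbox{and}\quad\sum_{k=1}^N|\psi_k(z)|\le6\|z\|\quad\mbox{for all }z\in E.$$}

\noin {\sl Proof.} Put $\eps_1=\eps$. Given $\eps_k$, choose $\delta_k\le\eps_k$ so that an $(\eps_k,\delta_k)$-pair exists, and put $\eps_{k+1}=\delta_k/(4N)$. Let $\delta=\delta_N$. We may assume that $\tau\le\delta/2$.

By Lemma 1.6 and Remark 1.3.c, we can choose successively $(\eps_k,\delta_k)$-pairs $(w_k,\psi_k)$ such that
$$\|s_{k-1}\pm w_k\|>k-\tau,\qquad\mbox{where }s_0=0,\ s_k=w_1+\dots+w_k .$$
All of them are $(\eps,\delta)$-pairs. Let $f$ norm $w_k-s_{k-1}$. Then $f(w_k)>1-\tau$, and $f(w_i)<-1+\tau$ for $i<k$. The first inequality gives $\|f-\psi_k\|\le1+\eps_k$, and then the second one gives
$$\psi_k(w_i)\le f(w_i)+1+\eps_k\le2\eps_k\qquad(i<k).$$
Now let $f_0$ norm $s_N$. For any $A\subset\{1,\dots,N\}$ and $i\in A$,
$$f_0(w_i)-\sum_{k\in A,\ k>i}\psi_k(w_i)>1-\tau-2N\eps_{i+1}\ge1-\delta_i .$$
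By Lemma 1.5, $\|\sum_{k\in A}\psi_k\|\le3$. It remains to take for $A$ the set where $\psi_k(z)\ge0$, and then its complement. \fin

\noin {\bf 1.8. Lemma.} {\sl Let $f$ norm $u\in S$, let $\Phi\in E^*$, let $Z\subset S$ be finite, and let $0<\eps\le1$. There is $\delta>0$ such that, for every $\tau>0$, some $(\eps,\delta)$-pair $(v,\phi)$ satisfies
$$f(v)>1-\tau,\qquad\Phi(v)>\Phi(u)-\eps,\qquad\sum_{z\in Z}|\phi(z)|<\eps .$$}

\noin {\sl Proof.} Put $\Lambda=1+2\|\Phi\|/\eps$. Choose $N\ge2$ with $(\|\Phi\|+7\Lambda\,{\rm card}\,Z)/N<\eps/2$, and take $\delta$ from Lemma 1.7. Given $\tau\le1$, take the pairs $(w_k,\psi_k)$ of that lemma, and put $s=\sum w_k$, $a=s/\|s\|$. Fix $\theta>0$ with $(1-2\theta\|\Phi\|)\|s\|>N-\tau$.

By (T), there is an asymptotically isometric sequence with
$$(f+\theta\Phi)(g_ja)\to\|f+\theta\Phi\|\ge1+\theta\Phi(u).$$
Since $\|g_ja\|\to1$, it follows that $\liminf\Phi(g_ja)\ge\Phi(u)$ and $\liminf f(g_ja)\ge1-2\theta\|\Phi\|$. Recall that $N-1<\|s\|\le N$. Hence, for a large $j$, the pairs $(v_k,\phi_k)=g_j(w_k,\psi_k)$ are $(\eps,\delta)$-pairs with
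$$\sum_kf(v_k)>N-\tau,\qquad\frac1N\sum_k\Phi(v_k)>\Phi(u)-\frac{\|\Phi\|}N-\frac\eps2,$$
and $\sum_k|\phi_k(z)|\le7$ for $z\in Z$. The first inequality gives $f(v_k)>1-\tau$ for all $k$. By the other two and averaging, there is $k$ such that
$$\Phi(v_k)-\Lambda\sum_{z\in Z}|\phi_k(z)|>\Phi(u)-\eps .$$
For this $k$ we have $\Phi(v_k)>\Phi(u)-\eps$ and $\Lambda\sum_z|\phi_k(z)|<2\|\Phi\|+\eps=\Lambda\eps$. \fin

\noin {\bf 1.9.} {\sl Proof of Proposition 1.1.} Suppose that the conclusion fails. Then for each $0<\gamma<1$ there are $e$ and $Q$ for which the infimum in Theorem 1.b is positive (or is taken over the empty set). After multiplying $Q$ by a constant, every $y\in S$ satisfies $\|Qy\|\ge1$ or $\dist(y,\R e)>1-\gamma$. So (\ref{dom}) holds with $1+\eta=(1-\gamma)^{-1}$. By Lemma 1.4, the assumptions of Lemmas 1.6--1.8 are fulfilled.

For each $n\ge0$ we construct pairs $(v_i,\phi_i)$, $i\le n$, and a functional $f$ as in Lemma 1.5, together with a vector $u\in S$ such that
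\begin{equation}\label{growth}
f(u)=1,\qquad(\phi_1+\dots+\phi_n)(u)\ge n/2 .
\end{equation}
For $n=7$ this contradicts Lemma 1.5.

For $n=0$ take any $u\in S$ and any $f$ norming it. Suppose that the construction is done for $n$. Choose $0<\eps_{n+1}\le1/8$ so small that, if $n\ge1$, we have $\eps_{n+1}\le\delta_n$ and the two sides of each inequality (\ref{chain}) differ by more than $2\eps_{n+1}$. Apply Lemma 1.8 with $\eps=\eps_{n+1}$, $\Phi=\sum_{i\le n}\phi_i$ and $Z=\{v_1,\dots,v_n\}$. It provides $\delta_{n+1}$ and then, for any $\tau>0$, a pair $(v,\phi)$.

Since $f(v)>1-\tau$, the Bishop--Phelps--Bollob\'as theorem [6] gives $u'\in S$ and $f'$ norming $u'$ with $\|u'-v\|\le\beta$ and $\|f'-f\|\le\beta$, where $\beta$ depends only on $\tau$ and tends to $0$ with it. Choose $\tau$ so that
$$\beta<\min(\eps_{n+1},\delta_{n+1}),\qquad(\|\Phi\|+3)\beta\le1/8,$$
and put $(v_{n+1},\phi_{n+1})=(v,\phi)$. When we add this pair and replace $f$ by $f'$, the left hand sides of (\ref{chain}) for $i\le n$ change by less than $2\eps_{n+1}$. Also $f'(v)\ge1-\beta>1-\delta_{n+1}$. Finally,
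$$(\Phi+\phi)(u')\ge\Phi(v)+\phi(v)-\frac18\ge\frac n2-\frac18+\frac34-\frac18=\frac{n+1}2 .$$
Thus (\ref{chain}) and (\ref{growth}) hold for $n+1$ with $f'$ and $u'$. \fin

\section{Transitive uniformly non-square spaces}

For a Banach space $X$ let ${\cal F}$ be the family of its closed subspaces of finite codimension. Call $Y\in{\cal F}$ an {\it $\eta$-screen} of a vector $x\ne0$ if $\|y+tx\|\ge(1-\eta)\|y\|$ for all $y\in Y$ and $t\in\R$.

\bigskip
\noin {\bf 2.1. Proposition} (a case of [19, Theorem 1.1]). {\sl Let $X$ be an infinite dimensional, transitive, uniformly non-square Banach space. If for every $\eta>0$ some non-zero vector has an $\eta$-screen, then $X$ is a Hilbert space.}

\bigskip
We keep these assumptions throughout the section. First we compose many projections to obtain approximate rotations. For an earlier use of Dvoretzky's theorem in almost transitive spaces see [10].

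\bigskip
\noin {\bf 2.2. Lemma.} {\sl For any $k\ge2$ and $\eps>0$ there are a subspace $H\subset X$ of dimension $k$ and $Y\in{\cal F}$ such that
$$\|z+h'\|\le\|z+h\|+\eps(\|z\|+\|h\|)$$
whenever $z\in Y$, $h,h'\in H$ and $\|h\|=\|h'\|$.}

\bigskip
\noin {\sl Proof.} Fix an integer $r\ge3$ and $0<\eta<1/2$ with $(8r+1)\eta+5/r\le\eps/2$. By transitivity, there is $m$ such that every non-zero vector has an $\eta/2$-screen of codimension at most $m$. An $\eta/2$-screen of a unit vector $x$ is an $\eta$-screen of every unit vector within $\eta/4$ of $x$, since only the values $|t|\le2\|y\|$ matter.

By Dvoretzky's theorem, for any $n$ there is a subspace $V\subset X$ of dimension $n$ with a euclidean norm such that $\|v\|\le|v|\le(1+\eta)\|v\|$. By compactness, there is a Borel map $a\mapsto Y_a$ on the euclidean sphere of $V$, taking finitely many values, where $Y_a$ is an $\eta$-screen of $a$ of codimension at most $m$. Put $Y=\bigcap_aY_a$.

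Let $P$ be a finite $\eta$-net in the set of orthonormal pairs of $\R^k$, and let $T:\R^k\to(V,|\cdot|)$ be a uniformly distributed isometric embedding. For $(a,b)\in P$ and given $Ta$, the vector $Tb$ is uniformly distributed on the sphere of $(Ta)^\perp$. So its squared euclidean distance to $Y_{Ta}\cap V$ has mean at most $m/(n-1)$. If $n-1>m\,{\rm card}\,P/\eta^2$, then for some $T$ all these distances are at most $\eta$. Put $H=T\R^k$.

For an orthonormal pair $(a,b)$ in $H$ we thus find $a'$ and $b'\in Y_{a'}$ with $|a-a'|\le\eta$ and $|b-b'|\le2\eta$. If $z\in B(Y)$ and $|\alpha|,|\beta|\le1$, then
$$\|z+\beta b+\alpha a\|\ge(1-\eta)\|z+\beta b'\|-3\eta\ge\|z+\beta b\|-8\eta .$$
In other words, if $h\in H$ with $|h|\le1$ is replaced by its orthogonal projection onto a line in $H$, then $\|z+h\|$ grows by at most $8\eta$.

Let $|h|=|h'|\le1$, and let $\theta\le\pi$ be the angle between $h$ and $h'$. Then $r$ such projections take $h$ to $\cos^r(\theta/r)\,h'$, and $\cos^r(\theta/r)\ge1-5/r$. Hence $\|z+h'\|\le\|z+h\|+8r\eta+5/r$. To prove the lemma, we may assume that $\|z\|+\|h\|=1/2$. Then $|h|$ and $|h'|$ are at most $1$ and differ by at most $\eta$, so rescaling $h'$ adds at most $\eta$ to the error. \fin

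\noin {\bf 2.3.} {\sl Notation.} For $x\in S(X)$ and $s,t\ge0$ consider the following versions of Milman's asymptotic moduli [13]:
$$N^+(s,t)=\inf_{Y\in{\cal F}}\ \sup_{y\in S(Y)}\|sx+ty\|,\qquad N^-(s,t)=\sup_{Y\in{\cal F}}\ \inf_{y\in S(Y)}\|sx+ty\| .$$
By transitivity, they do not depend on $x$. They are positively homogeneous and $1$-Lipschitz in each variable, $N^-\le N^+\le s+t$, and $N^\pm(s,0)=N^\pm(0,s)=s$. They are non-decreasing in $t$, as one sees by taking $Y$ in the kernel of a functional norming $x$. We will use two more properties.

\smallskip
\noin (A) {\sl Let $N=N^+$ or $N^-$. For any $x\in X$, $t\ge0$ and $Y\in{\cal F}$ there are $y\in Y$ of norm $t$ with $\|x+y\|$ arbitrarily close to $N(\|x\|,t)$.}

\smallskip
\noin (B) {\sl For each $\eps>0$ there is $m=m(\eps)\ge1$ such that every $x\in X$ has a subspace $Y(x,\eps)\in{\cal F}$ of codimension at most $m$, whose vectors $y$ satisfy
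$$N^-(\|x\|,\|y\|)-\rho\le\|x+y\|\le N^+(\|x\|,\|y\|)+\rho,\qquad\big|\,\|x+y\|-\|x-y\|\,\big|\le\rho,$$
where $\rho=\eps(\|x\|+\|y\|)$.}

\smallskip
\noin Property (A) is immediate. By transitivity and homogeneity, it suffices to check (B) for one unit vector $x$, which we take in the space $H$ of Lemma 2.2. The last inequality is that lemma with $h'=-h$. The first two follow from the definitions, applied to a finite net in the segment $s+t=1$.

\bigskip
\noin {\bf 2.4. Lemma.} {\sl Each of $N^+$, $N^-$ has the form $(s^p+t^p)^{1/p}$ with $1\le p<\infty$.}

\bigskip
\noin {\sl Proof.} Let $s+t=1$ and $\eps>0$. Take $H$ and $Y$ from Lemma 2.2 with $k=m(\eps)+1$, and fix $x\in S(H)$. For any $z\in S(Y)$ there is a unit vector $h\in H\cap Y(tz,\eps)$. As $\|sx+tz\|$ and $\|tz+sh\|$ differ by at most $\eps$,
$$N^-(t,s)-2\eps\le\|sx+tz\|\le N^+(t,s)+2\eps .$$
Hence $N^+(s,t)\le N^+(t,s)$ and $N^-(s,t)\ge N^-(t,s)$. So both functions are symmetric.

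Let $N$ be one of them, and write $s*t=N(s,t)$. Let $\|x\|=r$. By (A), choose $y\in Y(x,\eps)$ of norm $s$, and then $z\in Y(x,\eps)\cap Y(y,\eps)$ of norm $t$, so that $\|x+y+z\|$ is within $\eps$ of $(r*s)*t$. Apply (B) to $(y,z)$ and to $(x,y+z)$, and let $\eps\to0$. We get $(r*s)*t\le r*(s*t)$ for $N^+$, and the opposite inequality for $N^-$. By symmetry, exchanging $r$ and $t$ exchanges the two sides. Thus $*$ is associative.

The rest is Bohnenblust's argument [5]. The numbers $a_n=1*\dots*1$ ($n$ factors) are non-decreasing, $a_n\le n$ and $a_{ln}=a_la_n$. So $a_n=n^\alpha$ with $0\le\alpha\le1$. If $\alpha=0$, then (A) and (B) give unit vectors $x,y$ with both $\|x\pm y\|$ arbitrarily close to $1$. The sum and the difference of $x+y$ and $x-y$ have norm $2$, which is impossible in a uniformly non-square space. Hence $\alpha>0$. Now $l^\alpha*n^\alpha=(l+n)^\alpha$ gives the assertion with $p=1/\alpha$, by homogeneity and continuity. \fin

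We need a classical rounding argument, which is used for a similar purpose in [19, Lemma 2.6].

\bigskip
\noin {\bf 2.5. Lemma.} {\sl Let $x_1,\dots,x_n\in X$, let $Y$ have codimension at most $m$, where $m\ge1$, and let $|\mu|\le1$. There is $\theta\in[-1,1]^n$ with $\sum(\theta_i-\mu)x_i\in Y$ which has $(1+\mu)n/2+O(m)$ coordinates equal to $1$ and $(1-\mu)n/2+O(m)$ coordinates equal to $-1$.}

\bigskip
\noin {\sl Proof.} The conditions $\sum(\theta_i-\mu)x_i\in Y$ and $\sum\theta_i=\mu n$ amount to at most $m+1$ linear equations, satisfied by $(\mu,\dots,\mu)$. An extreme point of the corresponding section of the cube has at most $m+1$ coordinates different from $\pm1$. \fin

\noin {\bf 2.6. Lemma.} {\sl $N^+(s,t)=N^-(s,t)=(s^2+t^2)^{1/2}$.}

\bigskip
\noin {\sl Proof.} Let $N$ be $N^+$ or $N^-$, and let $p$ be its exponent. For every $n$ there are unit vectors $x_1,\dots,x_n$ such that

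\smallskip
\noin i) $\big|\,\|\sum\pm x_i\|-n^{1/p}\big|\le1$ for all choices of signs;

\noin ii) for all $a\in\{-1,5\}^n$, we have $\|\sum a_ix_i\|\le\|a\|_p+1$ if $N=N^+$, and $\|\sum a_ix_i\|\ge\|a\|_p-1$ if $N=N^-$.
\smallskip

\noin Indeed, let $\eta>0$ be small in terms of $n$. Choose $x_{k+1}$ in the intersection of all $Y(\sum_{i\le l}a_ix_i,\eta)$ with $l\le k$ and $a_i\in\{-1,1,5\}$. By (A), we can arrange that $\|x_1+\dots+x_{k+1}\|$ is within $\eta$ of $N(\|x_1+\dots+x_k\|,1)$. Induction and (B) give (ii), and show that $\|\sum x_i\|$ is as close to $n^{1/p}$ as we wish. By the last inequality in (B), changing all signs after a given index alters the norm of a signed sum by at most $n\eta$. This gives (i).

Fix $\eps>0$, and put $m=m(\eps)$ and $u=\sum x_i$. Lemma 2.5 with $\mu=1/3$ yields $y=\sum(3\theta_i-1)x_i\in Y(u,\eps)$. By (i),
$$\|u+y\|=3n^{1/p}+O(m),\qquad\|u\|+\|y\|\le5n^{1/p}+O(m).$$
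The vector $u-y=\sum(2-3\theta_i)x_i$ has $2n/3+O(m)$ coefficients equal to $-1$ and $n/3+O(m)$ equal to $5$. Estimate its norm by (ii), and compare it with $\|u+y\|$ by (B). Dividing by $n^{1/p}$ and letting $n\to\infty$, then $\eps\to0$, we obtain $3\le M_p$ if $N=N^+$ and $3\ge M_p$ if $N=N^-$, where
$$M_p=\big((1+1+5^p)/3\big)^{1/p}.$$
This mean increases strictly with $p$, and $M_2=3$. So the exponents $p^\pm$ of $N^\pm$ satisfy $p^-\le2\le p^+$. But $N^-\le N^+$ means that $p^-\ge p^+$. \fin

\noin {\bf 2.7.} {\sl Proof of Proposition 2.1.} The distance from a weakly null sequence $(y_j)$ to any $Y\in{\cal F}$ tends to $0$. So, by (B) and Lemma 2.6,
\begin{equation}\label{pyth}
\|x+y_j\|^2-\|x\|^2-\|y_j\|^2\to0\quad\mbox{for all }x\in X .
\end{equation}
Let $a\in X$ and $b\in S(X)$. Since $X$ is reflexive and transitive, there are $g_j\in\Iso X$ such that $b_j=g_jb$ tends weakly to $0$ and $g_ja$ tends weakly to some $a_0$. Put $c_j=g_ja-a_0$. By (\ref{pyth}),
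$$\|c_j+tb_j\|^2\to\lambda(t):=\|a+tb\|^2-\|a_0\|^2 .$$
Given $n$, use (\ref{pyth}) to select $n$ terms one after another so that, after relabelling,
$$\Big|\,\big\|\sum_{i\le n}(c_i+\theta_ib_i)\big\|^2-\sum_{i\le n}\lambda(\theta_i)\Big|\le1,\qquad\Big|\,\big\|\sum_{i\le n}\theta_ib_i\big\|^2-\sum_{i\le n}\theta_i^2\Big|\le1$$
for all $\theta\in[-1,1]^n$. This is possible because at each step the convergence is uniform in $\theta$, by equicontinuity.

Fix $\eps>0$ and put $u=\sum c_i$. Lemma 2.5 with $\mu=0$ gives $y=\sum\theta_ib_i\in Y(u,\eps)$. As $n\to\infty$,
$$\frac{\|u\|^2}n\to\lambda(0),\qquad\frac{\|y\|^2}n\to1,\qquad\frac{\|u+y\|^2}n\to\frac{\lambda(1)+\lambda(-1)}2 .$$
Since $\eps$ is arbitrary, (B) and Lemma 2.6 give $\lambda(1)+\lambda(-1)=2\lambda(0)+2$. This is the parallelogram identity for $a$ and $b$. \fin

\section{Proofs of Theorems 1 and 2}

\noin {\bf 3.1.} {\sl Proof of Theorem 1.} Part (b) follows from Proposition 1.1 and the theorem of James.

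For (a), suppose first that $E$ is not uniformly non-square. Apply Proposition 1.1 to the quotient map $E\to E/Y$, where $Y$ is the given subspace. We get unit vectors $y$ arbitrarily close to $Y$ with $\dist(y,\R e)\le1-\gamma$. Thus (a) holds with $\gamma/2$.

Suppose now that $E$ is uniformly non-square and that the conclusion of (a) fails. Then for each $\eta>0$ some $e\in S$ has an $\eta$-screen $Y$. Let $X$ be the ultrapower of $E$ along a free ultrafilter on ${\bf N}$. It is uniformly non-square, and the ultrapower of $Y$ is an $\eta$-screen of $e$ in $X$.

The space $X$ is transitive, by a standard argument (cf. [2], [8]). Since $E$ is reflexive, $B(E)$ has a point $u$ strongly exposed by some $f\in S(E^*)$. For any sequence $(x_j)$ in $S$, condition (T) gives an asymptotically isometric sequence with $f(g_jx_j)\to1$, and so $g_jx_j\to u$. Thus $(g_j)$ defines an element of $\Iso X$ which takes the class of $(x_j)$ to $u$. By Proposition 2.1, $X$ is a Hilbert space, and hence so is $E$. \fin

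\noin {\bf 3.2.} {\sl Proof of Theorem 2.} In a Hilbert space, $(*)$ fails when $-K$ is an orthogonal projection of rank one. In a reflexive space it fails for the weakly compact operator $K=-1_E$.

Conversely, let $\gamma\le1$ be given by the corresponding part of Theorem 1. Take $u\in S$ with $a=\|Ku\|>0$, put $e=Ku/a$, and let $0<\theta<\gamma^2a/16$. There is $y\in S$ with
$$\|Ky\|\le\theta,\qquad\dist(y,\R e)\le1-\gamma .$$
In case (a) this holds because a compact operator has norm at most $\theta$ on some closed subspace of finite codimension. In case (b) we apply Theorem 1.b to the first map of a factorization of $K$ through an Asplund space. Weakly compact operators are included, since they factor through reflexive spaces [9].

Changing the sign of $y$ if necessary, we have $\|y-te\|\le1-\gamma$ with $0<t\le2$. Let $f$ norm $w=y+\gamma u/4$. Then $f(y)\ge1-\gamma/2$, so $tf(e)=f(y)-f(y-te)\ge\gamma/2$ and $f(e)\ge\gamma/4$. Therefore
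$$\|w+Kw\|\ge\|w\|+f(Kw)\ge\|w\|+\gamma^2a/16-\theta .$$
Since $\|w\|\le5/4$, letting $\theta\to0$ and $a\to\|K\|$ we obtain $(*)$ with $c=\gamma^2/20$. \fin

\noin {\bf 3.3.} {\sl Proof of the Corollary.} Suppose that $E$ is not a Hilbert space.

\noin i) By a theorem of Ferenczi and Rosendal [11, \S3], if $g\in\Iso E$ and $g-1_E$ is strictly singular, then $g-1_E$ is a norm limit of operators of finite rank. This contradicts Theorem 2.a.

\noin ii) Apply Theorem 1.a to the range of the projection and to a unit vector $e$ in its kernel. The norm of the projection is then at least $(1-\gamma)^{-1}$.

\noin iii) Let $A$ be the set of all $z$ with $\|z\|\le1/\gamma$ and $\|z+e\|\le\|z\|-\gamma/2$. By Theorem 1.a, every closed subspace of finite codimension contains a unit vector $y$ with $\|y+te\|\le1-\gamma$ for some $t\in[\gamma,2]$, and then $y/t\in A$. So $0$ is in the weak closure of $A$. In a space without $\ell_1$, every point in the weak closure of a bounded set is the weak limit of a sequence from this set ([7]; Kaplansky's theorem reduces the matter to separable spaces). Such a sequence violates the Opial condition at $e$. \fin

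\section{Examples and a problem}

\noin {\bf 4.1.} {\it Examples.}

\medskip
\noin 1) It is not enough that the orbit of the distinguished vector $e$ has $B(E)$ as its closed convex hull. In $\ell_1$ the first basis vector has this property and is the vector of an isometric reflexion.

\medskip
\noin 2) The constant in Theorem 2.a must depend on $E$. If $M$ is the mean value projection in $L_p[0;1]$, then $\|1-M\|\le2^{|1-2/p|}$ by interpolation. So $c\to0$ as $p\to2$.

\medskip
\noin 3) The second criterion of [16] says that a space with an isometric reflexion is a Hilbert space if $G_0$ acts topologically irreducibly. Unlike the first one, it fails already for perturbations of rank two. Let $E$ be the space of operators $x:\ell_2^2\to\ell_2$ with the operator norm. It contains $\ell_\infty^2$, so it is not a Hilbert space. Left multiplication by an orthogonal reflexion of $\ell_2$ is an isometry $1_E+K$ with $K$ of rank two.

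The group $G_0$ contains the maps $x\mapsto uxr$, where $r\in SO(2)$ and $u\in SO(n)$ acts on the first $n$ coordinates. For $n\ge3$ the differences of elements of $SO(n)$ span all $n\times n$ matrices. So a non-zero closed invariant subspace is stable under left multiplication by all finite matrices, and it contains an operator with exactly one non-zero row. Using $SO(2)$, we see that it contains all such operators, and hence equals $E$.

\bigskip
For non-superreflexive asymptotically transitive spaces and compact $K$, inequality $(*)$ holds with an absolute constant [19, Theorem 1.2]. Our proof does not give such a constant, since the choice of $\eps_{k+1}$ in Lemma 1.7 depends on the pair found at the previous step.

\medskip
\noin {\bf 4.2.} {\it Problem.} Can the constant $c$ in Theorem 2.b be chosen independently of $E$?

\bigskip
\begin{center}{\LARGE References}\end{center}

\noin [1] S. Banach, {\em Th\'eorie des op\'erations lin\'eaires}, Warszawa, 1932.

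\noin [2] J. Becerra Guerrero, A. Rodr\'{\i}guez Palacios, {\em The geometry of convex transitive Banach spaces}, Bull. London Math. Soc., 31 (1999), 323--331.

\noin [3] J. Becerra Guerrero, A. Rodr\'{\i}guez Palacios, {\em Isometric reflections on Banach spaces after a paper of A. Skorik and M. Zaidenberg}, Rocky Mountain J. Math., 30 (2000), 63--83.

\noin [4] Y. Benyamini, P.-K. Lin, {\em An operator on $L^p$ without best compact approximation}, Israel J. Math., 51 (1985), 298--304.

\noin [5] H. F. Bohnenblust, {\em An axiomatic characterization of $L_p$-spaces}, Duke Math. J., 6 (1940), 627--640.

\noin [6] B. Bollob\'as, {\em An extension to the theorem of Bishop and Phelps}, Bull. London Math. Soc., 2 (1970), 181--182.

\noin [7] J. Bourgain, D. H. Fremlin, M. Talagrand, {\em Pointwise compact sets of Baire-measurable functions}, Amer. J. Math., 100 (1978), 845--886.

\noin [8] F. Cabello S\'anchez, V. Ferenczi, B. Randrianantoanina, {\em On Mazur rotations problem and its multidimensional versions}, arXiv:2012.08344.

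\noin [9] W. J. Davis, T. Figiel, W. B. Johnson, A. Pe\l czy\'nski, {\em Factoring weakly compact operators}, J. Funct. Anal., 17 (1974), 311--327.

\noin [10] S. J. Dilworth, B. Randrianantoanina, {\em On an isomorphic Banach--Mazur rotation problem and maximal norms in Banach spaces}, arXiv:1310.7139.

\noin [11] V. Ferenczi, C. Rosendal, {\em On isometry groups and maximal symmetry}, Duke Math. J., 162 (2013), 1771--1831; arXiv:1106.5020.

\noin [12] R. C. James, {\em Uniformly non-square Banach spaces}, Ann. of Math., 80 (1964), 542--550.

\noin [13] V. D. Milman, {\em Geometric theory of Banach spaces, II. Geometry of the unit sphere}, Russian Math. Surveys, 26:6 (1971), 79--163.

\noin [14] I. Namioka, R. R. Phelps, {\em Banach spaces which are Asplund spaces}, Duke Math. J., 42 (1975), 735--750.

\noin [15] B. Randrianantoanina, {\em A note on the Banach--Mazur problem}, Glasgow Math. J., 44 (2002), 159--165; arXiv:math/0110202.

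\noin [16] A. Skorik, M. Zaidenberg, {\em On isometric reflexions in Banach spaces}, Mat. Fiz. Anal. Geom., 4 (1997), 212--247.

\noin [17] J. Talponen, {\em On asymptotic transitivity in Banach spaces}, arXiv:math/0610547.

\noin [18] J. Talponen, {\em Convex-transitive characterizations of Hilbert spaces}, arXiv:0705.2526.

\noin [19] J. Wu, {\em Finite-codimensional geometry and nonlinear rigidity in Banach spaces}, arXiv:2612.43981.

\end{document}
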